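\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\KV}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\rb}{\overline\rho}
\newcommand{\ttt}{\mathrm t}
\newcommand{\rr}{\mathbf r}
\newcommand{\qq}{\mathbf q}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}

\title{Kisin varieties of tame type over an arbitrary $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be any finite extension of $\Q_p$, with ramification index $e$ and residue degree $f$. We determine the reduced Kisin variety attached to any two-dimensional mod $p$ representation of $G_F$ and any tame potentially Barsotti--Tate type. We list its irreducible components and resolve each of them by a tower of $\PP^1$-bundles. For $e\le p-1$ we also determine the scheme structure: the Kisin variety is cut out in $(\PP^1)^f$ by explicit equations, and it is reduced unless it is a double point. Both conclusions fail over every field with $e\ge p$, and generically non-reduced components occur systematically when $e\ge5(p+1)^2$.
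\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $p$ be a prime and let $F$ be a finite extension of $\Q_p$, with ramification index $e$ and residue degree $f$. Fix a continuous representation $\rb:G_F\to\mathrm{GL}_2(\overline{\mathbb F}_p)$ and a tame inertial type $\ttt$. Kisin's method \cite{Ki} studies the potentially Barsotti--Tate lifts of $\rb$ through a moduli space of Breuil--Kisin lattices; see \cite{CEGS} for the version with tame descent data. The lattices of type $\ttt$ attached to $\rb$ itself form a projective scheme $\KV(\ttt,\rb)$, the \emph{Kisin variety}.

For the trivial type, Pappas and Rapoport \cite{PR} and Hellmann \cite{He1,He2} studied these varieties by means of the Bruhat--Tits tree, and Hellmann described their irreducible components when $F$ is totally ramified. Imai \cite{Im} found the form of their zeta functions for all $F$. Chen and Nie \cite{CN} studied their decomposition along Iwahori orbits when $\rb$ is irreducible.

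For non-scalar types, the first complete description is due to Caruso, David and M\'ezard \cite[Th\'eor\`eme 1]{CDM}. They assume that $F$ is unramified, $p\ge5$, $\rb$ is irreducible and $\ttt$ is a principal series type. They give equations for $\KV(\ttt,\rb)$ in $(\PP^1)^f$ and list its irreducible components, which are products of projective lines. The local models of Le Hung, M\'ezard and Morra \cite{LMM}, also used in \cite{KS}, cover reducible representations and cuspidal types. They still require $F$ to be unramified, and they exclude $p=2,3$.

We remove all of these hypotheses. The combinatorial objects in the following statement are defined in \S\ref{ss:profiles} by inequalities between rational numbers.

\begin{mainthm}[Theorem \ref{thm:main}]\label{A}
Let $p$, $F$, $\rb$ and $\ttt$ be arbitrary.
\begin{itemize}
\item The variety $\KV(\ttt,\rb)_{\rm red}$ is a finite disjoint union of affine spaces $X_\rr$, indexed by \emph{profiles} and given by explicit equations of degree one.
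\item The closure of $X_\rr$ is the birational image of an explicit tower of $\PP^1$-bundles.
\item The closure of $X_\qq$ is an irreducible component if and only if $\qq$ cannot be obtained by \emph{folding} a profile $\rr$ with $\dim X_\rr=\dim X_\qq+1$ along an \emph{essential string}.
\end{itemize}
\end{mainthm}

The first assertion extends the decompositions of \cite{He1,Im,CN}. The main points are the other two. When the ramification is small, we obtain the scheme itself, in the form found in \cite{CDM}.

\begin{mainthm}[Theorem \ref{thm:small}]\label{B}
Suppose that $e\le p-1$. For all $\rb$ and $\ttt$, the Kisin variety is a closed subscheme of $(\PP^1)^f$ with explicit equations. Either it is reduced and is a union of products of projective lines, or it is a double point.
\end{mainthm}

This includes the unramified extensions of $\Q_2$ and $\Q_3$. For $e=1$ and $p\ge5$ the equations are essentially those of \cite{CDM,LMM}. The double point already occurs in the setting of \cite{CDM} (Example \ref{ex:double}). The bound on $e$ is optimal for both conclusions.

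\begin{mainthm}[Proposition \ref{prop:sharp} and Theorem \ref{thm:nonred}]\label{C}
If $e\ge p$, some Kisin variety over $F$ embeds in no power of $\PP^1$, and some Kisin variety over $F$ is neither reduced nor a double point.

If $e\ge5(p+1)^2$, and $\rb$ is either split or irreducible with $f\ge2$, then every non-empty $\KV(\ttt,\rb)$ has a generically non-reduced component.
\end{mainthm}

We do not compute the nilpotent structure for $e\ge p$, and we make no claim about deformation rings.

Our method is to view a lattice as a family of points of trees, as in \cite{PR,He1}, and to join each point to a Frobenius-invariant origin. The Barsotti--Tate condition then says that an initial part of each path is the Frobenius image of part of the preceding path. We compactify by allowing the paths to fold, as in the gallery model of Bott--Samelson varieties \cite{GL}, while keeping this relation. Each inclusion between cell closures that matters turns out to come from a single fold and its Frobenius images. Theorem \ref{B} uses a filtered version of the maximal lattice of \cite[\S3.1]{CDM}, which goes back to \cite{CL}.

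The definitions are recalled in \S\ref{s:def}. In \S\ref{s:statements} we introduce profiles and strings, state the precise results and give examples. Theorem \ref{A} is proved in \S\ref{s:computation}, Theorem \ref{B} in \S\ref{s:small} and Theorem \ref{C} in \S\ref{s:large}.

\section{Kisin varieties with descent data}\label{s:def}

\subsection{The data}

Put $k=\overline{\mathbb F}_p$, $K=k((v))$ and $\epsilon=e/(p-1)$. We write $\val$ for the $v$-adic valuation, and $\varphi$ for the substitution $v\mapsto v^p$, which fixes the coefficients. The index $i$ runs through $\Z/f\Z$. (The letter $e$ has a different meaning in \cite{CDM}.)

Let $M=\bigoplus_iM_i$ be the \'etale $\varphi$-module of $\rb(-1)$, as in \cite[\S1.2]{CDM}. Each $M_i$ is a plane over $K$, and the Frobenius $\Phi:M_i\to M_{i+1}$ is $\varphi$-semilinear with invertible matrix. For a $k$-algebra $A$, put $M_{i,A}=M_i\otimes_KA((v))$.

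A tame type $\ttt=\eta\oplus\eta'$ amounts to a family of unordered pairs $\{s_i,s_i'\}$ in $\Q/\Z$ such that $\{ps_i,ps_i'\}=\{s_{i+1},s_{i+1}'\}$. Here inertia acts on $v^{-s_i}$ and $v^{-s_i'}$, in the $i$-th component, through the reductions of $\eta$ and $\eta'$. We choose representatives in $\Q$ and put $J_i=\{s_i,s_i'\}+\Z$. For $t\in J_i$, let $t^+$ be the next element of $J_i$ if $\ttt$ is non-scalar, and let $t^+=t$ if $\ttt$ is scalar.

\subsection{Breuil--Kisin lattices}

We use \cite[D\'efinition 1.3.2]{CDM}, with the Eisenstein polynomial of $F$, whose reduction is $v^e$. Thus a Breuil--Kisin lattice lives in a tame scalar extension of $M$, it is stable under Frobenius and under a descent datum of type $\ttt$, and its Frobenius has determinant $v^e$ up to a unit. The inertia group of the extension has order prime to $p$. Hence, locally on $\Spec A$, the lattice is spanned by vectors $v^{-s_i}z_i$ and $v^{-s_i'}z_i'$, where $(z_i,z_i')$ is a basis of $M_{i,A}$. It is equivalent to give the filtration
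\[
\MM_i^t=v^{\lceil t-s_i\rceil}A[[v]]\,z_i\oplus v^{\lceil t-s_i'\rceil}A[[v]]\,z_i'\qquad(t\in\mathbb R).
\]

\begin{defn}
The Kisin variety $\KV=\KV(\ttt,\rb)$ classifies the filtrations which are locally of this form and satisfy
\begin{gather}
\Phi(\MM_i^t)\subset\MM_{i+1}^{pt},\label{BK1}\\
\Phi(z_i\wedge z_i')\in v^{e+p(s_i+s_i')-(s_{i+1}+s_{i+1}')}A[[v]]^\times\, z_{i+1}\wedge z_{i+1}'.\label{BK2}
\end{gather}
\end{defn}

\subsection{The maximal filtration}

Choose bases of the $M_i$, and let $w_0(m)$ be the least valuation of a coordinate of $m$. The function $w_0\circ\Phi-pw_0$ is bounded. So $w=\lim p^{-n}w_0\circ\Phi^n$ exists, and it is a valuation on each $M_i$ with $w\circ\Phi=pw$. The same construction applies to $\bigwedge^2M$, and we have $w(m\wedge m')\ge w(m)+w(m')$. Put $\NN_i^t=\{m\in M_i:w(m)\ge t\}$.

\begin{lem}\label{lem:max}
Condition \eqref{BK1} implies $\MM_i^t\subset\NN_i^t\otimes_{k[[v]]}A[[v]]$. Condition \eqref{BK2} holds if and only if each $A[[v]]\,z_i\wedge z_i'$ is generated by an element of $\bigwedge^2M_i$ of valuation $s_i+s_i'+\epsilon$.
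\end{lem}

\begin{proof}
If $m\in\MM_i^t$, then \eqref{BK1} shows that $w_0(\Phi^nm)-p^nt$ is bounded below. A linear form $\lambda:A\to k$, applied to coefficients, commutes with $\Phi$. So $w(\lambda(m))\ge t$ for all $\lambda$, which is the first assertion.

Put $\sigma_i=s_i+s_i'+\epsilon$. The exponent in \eqref{BK2} is $p\sigma_i-\sigma_{i+1}$. The same argument therefore puts $z_i\wedge z_i'$ in the lattice $\{w\ge\sigma_i\}$, and its dual vector in the lattice $\{w\ge-\sigma_i\}$ of the dual module. This gives the stated generator. The converse follows from $w\circ\Phi=pw$.
\end{proof}

From now on we assume that $s_i+s_i'+\epsilon$ is a value of $w$ on $\bigwedge^2M_i$, since otherwise $\KV$ is empty. This is the usual compatibility between $\det\rb$ and $\det\ttt$.

\subsection{The trees}

Let $\TT_i$ be the Bruhat--Tits tree of $M_i$, that is, the set of valuations on $M_i$ modulo additive constants. Two valuations have a common orthogonal basis. If their values on it differ by $d_1$ and $d_2$, their distance is $|d_1-d_2|$. The vertices correspond to classes of lattices $\Lambda$. The edges have length one, and those at $\Lambda$ form the line $\PP(\Lambda/v\Lambda)$.

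If $\mu$ has an orthogonal basis $(z,z')$ with values $(s,s')$, let $\Phi\mu$ have the orthogonal basis $(\Phi z,\Phi z')$ with values $(ps,ps')$. This defines a map $\Phi:\TT_i\to\TT_{i+1}$ which multiplies distances by $p$.

Over $k$, a filtration $\MM_i^\bullet$ is a valuation $\mu_i$. Those with the determinant prescribed by Lemma \ref{lem:max} form one $\mathrm{SL}_2(K)$-orbit $\FF_i\subset\TT_i$. It is the set of points of the affine flag variety, or of the affine Grassmannian if $\ttt$ is scalar. Condition \eqref{BK1} says that $\mu_{i+1}\ge\Phi\mu_i$, and by \eqref{BK2} the two differences have sum $e$. Hence
\begin{equation}\label{eq:tree}
\KV(k)=\Big\{(x_i)\in\prod\FF_i\ :\ d(\Phi x_i,x_{i+1})\le e\text{ for all }i\Big\}.
\end{equation}

\section{Profiles and equations of the Kisin variety}\label{s:statements}

\subsection{Coordinates}

Take a basis $(y,y')$ of $M_i$ and rational numbers $a,a'$ with $a+a'=w(y\wedge y')$. Put $Y=v^{-a}y$, $Y'=v^{-a'}y'$ and $W=a'-a+\Z$. For a Laurent series $\xi=\sum_{t\in W}\xi_tv^t$ and a real number $r$, let $[\xi,r]\in\TT_i$ be the point with orthonormal basis
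\begin{equation}\label{eq:basis}
v^{(\epsilon-r)/2}(Y+\xi Y'),\qquad v^{(\epsilon+r)/2}Y'.
\end{equation}
Every point has this form, and
\begin{equation}\label{eq:dist}
d([\xi,r],[\xi',r'])=r+r'-2\min\big(r,r',\val(\xi-\xi')\big).
\end{equation}
The point $[\xi,r]$ is a vertex if and only if $r\in W$. It lies in $\FF_i$ if and only if $r\in\epsilon+2(J_i-a)$. We choose the bases as follows.

\emph{Reducible case.} Let the $y_i'$ span a submodule of $M$. After rescaling, and for a unique choice of $a_i,a_i'$, we have $\Phi Y_i'\in k^\times Y_{i+1}'$ and $\Phi Y_i\in k^\times(Y_{i+1}+b_iY_{i+1}')$ for some series $b_i$. We take $b_i=0$ if $\rb$ is split. There are then constants $\alpha_i\in k^\times$ such that
\begin{equation}\label{eq:phi}
\Phi[\xi,r]=[\alpha_i\varphi(\xi)+b_i,\ pr].
\end{equation}
We put $t_*=-\infty$. The \emph{origin} of $\TT_i$ is the end approached by $[0,t]$ as $t\to-\infty$.

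\emph{Irreducible case.} Here $\rb$ is induced from a character of the unramified quadratic extension of $F$, equal to $\omega_{2f}^h$ on inertia, where $p^f+1$ does not divide $h$. So there are vectors $Y_j$, for $j\in\Z/2f\Z$, with $\Phi Y_j\in k^\times Y_{j+1}$. For each of the two indices $j$ above $i$, the pair $(Y_j,Y_{j+f})$ gives coordinates on $\TT_i$. Formula \eqref{eq:phi} holds from $j$ to $j+1$, with $b_i=0$. The corresponding set $W$ is $\pm p^jh/(p^f+1)+\Z$, and it does not contain $0$.

We put $t_*=0$, and the \emph{origin} is $[0,0]$. It lies inside an edge and cuts $\TT_i$ into two \emph{sides}. Side $j$ consists of the points $[\xi,r]$ with $r\ge0$ and $\val\xi>0$, in the coordinates attached to $j$. We always use the coordinates of the side on which a point lies.

In both cases we call $r$ the \emph{height} of $[\xi,r]$. The geodesic from the origin to this point is $t\mapsto[\xi,t]$.

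\subsection{Profiles and strings}\label{ss:profiles}

\begin{defn}
A \emph{profile} $\rr$ is a family of numbers $r_i\in\epsilon+2(J_i-a_i)$ such that $|pr_i-r_{i+1}|\le e$. Its \emph{overlaps} are
\[
o_i=\tfrac12(pr_i+r_{i+1}-e).
\]
In the irreducible case a profile also includes a side $j_i$ for each $i$, which is ignored when $r_i=0$. The data $a_i,W_i,\alpha_i$ then refer to that side. We require in addition that $r_i\ge0$, and that $o_i\le0$ whenever $j_{i+1}\ne j_i+1$.
\end{defn}

We have $|r_i|\le\epsilon$, so there are finitely many profiles. Also $o_i\le\min(pr_i,r_{i+1})$. In the irreducible case the sides cannot match all the way round, so some $o_i$ is $\le0$.

\begin{defn}
A \emph{wall} of $\rr$ is a pair $(i,t)$ with $t\in W_i$ and $t_*<t<r_i$. It is \emph{tied} if $t<o_{i-1}$. Draw an arrow from the wall $(i,t)$ to $(i+1,pt)$ whenever $pt<o_i$. The connected components of this graph are the \emph{strings}.

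A string is \emph{free} if it is a finite path whose first wall is not tied, or if it is a cycle and $\prod\alpha_i=1$. Let $D(\rr)$ be the number of free strings.
\end{defn}

The only possible cycle consists of the walls $(i,0)$. Every other string has a first wall, because the sets $W_i$ are discrete. Infinite strings have $t<0$, and they contain all walls with $t$ sufficiently negative. In the irreducible case, $D(\rr)$ is simply the number of untied walls.

A free string meets each index at most once. This is clear for $t=0$. If its first wall $(i,t)$ has $t>0$, then $(i,p^ft)$ is not tied. If $t<0$ and the string reached $(i,p^ft)$, it would be infinite.

\begin{defn}\label{def:fold}
Let $S=\{(i+n,p^nt):0\le n\le m\}$ be a free string of $\rr$. Put
\[
\beta_0=\min(1,t-t_*),\qquad\beta_n=\min\big(p\beta_{n-1},\lceil o_{i+n-1}-p^nt\rceil\big)\quad(1\le n\le m).
\]
If $S$ is a cycle, impose the second formula for all $n\in\Z/f\Z$ instead, and take its unique positive solution. Put $\delta_n=\min(\beta_n,r_{i+n}-p^nt)$.

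The \emph{fold} $\rr^S$ is obtained by replacing $r_{i+n}$ with $r_{i+n}-2\delta_n$ for $0\le n\le m$. In the irreducible case we also change the side at $i+n$ when $\delta_n=p^nt$.

The string $S$ is \emph{idle} if $\delta_n=p^n$ for all $n$ and $\{(i+n,p^n(t-1)):0\le n\le m\}$ is also a free string. Otherwise it is \emph{essential}.
\end{defn}

\subsection{Determination of the Kisin variety}

Let $X_\rr\subset\KV_{\rm red}$ be the locus where the heights and sides of the $x_i$ are given by $\rr$.

\begin{thm}\label{thm:main}
Let $p$, $F$, $\rb$ and $\ttt$ be arbitrary.
\begin{enumerate}
\item[(i)] The variety $\KV_{\rm red}$ is the disjoint union of the locally closed subvarieties $X_\rr$. In the coordinates $\xi_{i,t}$ indexed by the walls, $X_\rr$ is defined by
\begin{equation}\label{eq:cell}
\xi_{i+1,t}=\alpha_i\,\xi_{i,t/p}+b_{i,t}\qquad\text{for every tied wall }(i+1,t),
\end{equation}
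where $\xi_{i,t/p}=0$ if $t/p\notin W_i$. It is empty or an affine space of dimension $D(\rr)$. It is non-empty if $\rb$ is semisimple.
\item[(ii)] If $X_\rr\ne\emptyset$, there is a tower $Z_\rr$ of $D(\rr)$ successive $\PP^1$-bundles over a point, and a surjection $\pi:Z_\rr\to\overline{X_\rr}$ which is an isomorphism over $X_\rr$.
\item[(iii)] Let $X_\qq\ne\emptyset$. Then $\overline{X_\qq}$ fails to be an irreducible component of $\KV$ if and only if $\qq=\rr^S$, where $X_\rr\neq\emptyset$, $D(\rr)=D(\qq)+1$, and $S$ is an essential free string of $\rr$.
\end{enumerate}
\end{thm}

For the second statement, let $\deg\Lambda$ be the value of $w$ on a generator of $\bigwedge^2\Lambda$. For $t\in J_i$ define the integer
\[
c_i(t)=t+t^++\epsilon-\deg\NN_i^t.
\]
Call $(\ttt,\rb)$ \emph{resonant} if all the $c_i(t)$ equal $1$.

Suppose that $\ttt$ is non-scalar. Given $s_i\in J_i$ for all $i$, put $s_i'=s_i^+$. For each $i$ there are integers $n_i$ and $\kappa_i$ such that exactly one of the following holds:
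\[
\begin{array}{llll}
(+)&ps_i=s_{i+1}+n_i,&ps_i'=s_{i+1}'+n_i+\kappa_i,&\kappa_i\ge0;\\
(-)&ps_i=s_{i+1}'+n_i,&ps_i'=s_{i+1}+n_i+\kappa_i,&\kappa_i\ge1.
\end{array}
\]
Given matrices $C_i$ of power series, consider the following equations in $(\ell_i)\in(\PP^1)^f$, where $\ell_i$ is viewed as a constant column vector:
\begin{equation}\label{eq:lines}
C_i\ell_i\equiv0\bmod v^{\kappa_i},\qquad
\begin{cases}
\ell_{i+1}\wedge C_i\ell_i\equiv0\bmod v^{\kappa_i+1}&\text{in case }(+),\\
\ell_{i+1}\wedge C_i\equiv0\bmod v&\text{in case }(-).
\end{cases}
\end{equation}
The last equation applies to each column of $C_i$.

\begin{thm}\label{thm:small}
Suppose that $e\le p-1$ and $\KV\ne\emptyset$.
\begin{enumerate}
\item[(i)] In the non-resonant case we can choose $s_i\in J_i$ with $c_i(s_i)=0$ for all $i$. If $\ttt$ is scalar, $\KV$ is a reduced point. Otherwise $\KV$ is the subscheme of $(\PP^1)^f$ defined by \eqref{eq:lines}, where $C_i$ is the matrix of $v^{-n_i}\Phi$ in bases of $\NN_i^{s_i}$ and $\NN_{i+1}^{s_{i+1}}$.
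\item[(ii)] In the resonant case, $\KV$ is one reduced point if $\ttt$ is cuspidal, and three reduced points if $\ttt$ is a non-scalar principal series type. If $\ttt$ is scalar, $\Phi$ induces isomorphisms between the lines $\PP(\NN_i^{s_i}/v\NN_i^{s_i})$, and $\KV$ is defined in their product by $\ell_{i+1}=\Phi\ell_i$.
\end{enumerate}
In all cases, either $\KV$ is a double point, or it is reduced and its components are products of projective lines.
\end{thm}

\subsection{First examples}

\begin{ex}
Let $f=1$. If $\rb$ is irreducible, the sides never match. The profiles are then given by $(p+1)r\le e$, no wall is tied, and the $\overline{X_\rr}$ are Schubert varieties.

Now let $\rb$ be a twist of a sum of two distinct unramified characters, and let $\ttt$ be scalar. For $e/(p+1)<r\le e/(p-1)$ we find $D(r)=(e-(p-1)r)/2$. This decreases with $r$, so each such profile gives a component. These cases should be compared with \cite{He1}.
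\end{ex}

\begin{ex}\label{ex:double}
If $\rb$ is semisimple, the matrices $C_i$ can be chosen monomial. The equations \eqref{eq:lines} then have the shapes (A) and (B1)--(B3) of \cite[Th\'eor\`eme 2.2.1]{CDM}, up to non-zero constants. For the first gene in the table for $f=2$ in \cite[\S2.3.1]{CDM}, that theorem gives $[x_0:x_2]=[x_1:x_3]$ and $x_2x_3=0$. This is a double point. The reducedness assertion of \cite[Th\'eor\`eme 1]{CDM} must therefore allow this exception.
\end{ex}

\section{The computation of the Kisin variety}\label{s:computation}

This section proves Theorem \ref{thm:main}.

\subsection{The cells}

The points of $\FF_i$ of given height and side form one orbit. It is an orbit of the Iwahori subgroup fixing the origin in the irreducible case, and of a unipotent loop group in the reducible case. It is locally closed, with coordinates $\xi_{i,t}$ for $t_*<t<r_i$.

If $\Phi x_i$ and $x_{i+1}$ lie on different sides, their distance is $pr_i+r_{i+1}$. In every other case, \eqref{eq:dist} and \eqref{eq:phi} turn the inequality of \eqref{eq:tree} into
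\[
|pr_i-r_{i+1}|\le e\quad\text{and}\quad\val\big(\xi_{i+1}-\alpha_i\varphi(\xi_i)-b_i\big)\ge o_i.
\]
This gives the conditions on profiles and the equations \eqref{eq:cell}.

The system decouples along strings. A solution of the homogeneous system vanishes on infinite strings, because the $\xi_i$ are Laurent series. It also vanishes on a path whose first wall is tied, and on a cycle with $\prod\alpha_i\ne1$. Each free string contributes one parameter. If all $b_i$ vanish, then $\xi=0$ is a solution. This proves (i).

\subsection{Folded galleries}

Fix $\rr$ with $X_\rr\neq\emptyset$. A \emph{gallery} of index $i$ is a path $\gamma$ in $\TT_i$, parametrised by the real numbers from $t_*$ to $r_i$, with two properties. It equals $t\mapsto[0,t]$ near $t_*$, and it is isometric on each interval with no wall in its interior.

At each wall the gallery is at a vertex, where it chooses an edge. It \emph{folds} if it chooses the edge by which it arrived. Its endpoint lies in $\FF_i$. The endpoint has height $r_i$ if there is no fold, and smaller height otherwise.

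Call a wall \emph{frozen} if it lies on an infinite string or on a cycle which is not free. For each index, the frozen walls form an initial segment. Their coordinates are constant on $X_\rr$. Only finitely many walls are not frozen.

Let $Z_\rr$ be the set of families of galleries $(\gamma_i)$ which make the same choices at frozen walls as the geodesics to the points of $X_\rr$, and which satisfy
\begin{equation}\label{eq:tie}
\gamma_{i+1}(t)=\Phi\gamma_i(t/p)\qquad\text{for }t_*<t\le o_i.
\end{equation}

\begin{lem}\label{lem:order}
Regard a free cycle, if there is one, as a single first step. The remaining unfrozen walls can be ordered so that $(i,t')$ precedes $(i,t)$ for $t'<t$, and precedes a tied wall $(i+1,t)$ for $t'\le t/p$.
\end{lem}

\begin{proof}
If all $o_i$ are positive, the walls in question have $t>0$, and we order them by $t$. Otherwise it suffices to find an index with no unfrozen tied wall, since we can then order lexicographically, starting from that index. In the irreducible case take $i+1$, where $o_i\le0$.

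In the reducible case put $\tau_i=\min(0,\inf_{n\ge1}p^{-n}o_{i+n-1})$. Walls $(i,t)$ with $t<\tau_i$ are frozen, and $p\tau_i=\min(o_i,\tau_{i+1})$. If $o_i>\tau_{i+1}$ for all $i$, then all $\tau_i$ vanish and all $o_i$ are positive, which we have excluded. So $o_i\le\tau_{i+1}$ for some $i$, and we take $i+1$.
\end{proof}

We construct the elements of $Z_\rr$ wall by wall, in this order. Up to the first unfrozen wall of index $i+1$, the relation \eqref{eq:tie} is automatic. Indeed, every wall of index $i$ involved in it has an arrow to a frozen wall, and so is frozen. Both sides thus agree with their values at a point of $X_\rr$.

Suppose there is a free cycle. The vertices $\gamma_i(0)$ are then fixed and are permuted by $\Phi$. On the line of edges at $\gamma_0(0)$, the map $\Phi^f$ is affine in the coordinate $\xi_{0,0}$, with linear part $1$. It has a fixed point because $X_\rr\ne\emptyset$, so it is the identity. The choices along the cycle therefore form one $\PP^1$.

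At an untied wall any edge may be chosen, which gives a $\PP^1$-bundle. At a tied wall, \eqref{eq:tie} prescribes the edge in terms of earlier choices. The prescription is algebraic: the image of an edge $\Lambda\supset\Lambda'$ has as vertices the lattices spanned by $\Phi\Lambda'$ and $v^n\Phi\Lambda$, for $0\le n\le p$. Hence $Z_\rr$ is a tower of $\PP^1$-bundles, one for each free string.

Let $\pi$ send $(\gamma_i)$ to its endpoints $(x_i)$. If $o_i>t_*$, then \eqref{eq:tie} gives
\[
d(\Phi x_i,x_{i+1})\le(pr_i-o_i)+(r_{i+1}-o_i)=e.
\]
If $o_i\le t_*=0$, the distance is at most $pr_i+r_{i+1}\le e$. So $\pi$ maps $Z_\rr$ to $\KV$. The preimage of $X_\rr$ is the dense open set of families without folds, and the coordinates $\xi_{i,t}$ identify this set with $X_\rr$. Since $Z_\rr$ is projective, its image is $\overline{X_\rr}$. This proves (ii).

A gallery folds at a tied wall if and only if an arrow comes into that wall and there is a fold at its source. The complement of $\pi^{-1}(X_\rr)$ is therefore the union of the loci $B_S$ where the galleries fold along a free string $S$. Each $B_S$ is an irreducible divisor, being the preimage of a section at one stage of the tower.

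\subsection{Irreducible components}

\begin{lem}\label{lem:divisor}
A general point of $B_S$ maps into $X_{\rr^S}$. The dimension of $\pi(B_S)$ is $D(\rr)-1$ if $S$ is essential, and is smaller if $S$ is idle.
\end{lem}

\begin{proof}
Keep the notation of Definition \ref{def:fold}. At a general point of $B_S$, the gallery $\gamma_{i+n}$ has exactly one fold for $0\le n\le m$, at time $p^nt$. The other galleries have none. After its fold, a gallery descends for some time, and then ascends until its end.

To measure the descents, prolong all galleries by general choices of edges. At an untied wall a general choice ascends. Suppose first that $S$ is a path. Then $\gamma_i$ descends until its next wall or until it meets the origin, that is, for time $\beta_0$. For $n\ge1$, the gallery $\gamma_{i+n}$ copies its predecessor up to its first untied wall, which is at time $p^nt+\lceil o_{i+n-1}-p^nt\rceil$. So it descends for time $\beta_n$. For a cycle, this last argument applies at every index. Cutting the galleries back to their lengths replaces $\beta_n$ by $\delta_n$, and the first assertion follows.

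A general point of $B_S$ is determined by its image $x$ and the vertex $z=\gamma_i(t)$. Indeed $\gamma_{i+n}$ consists of the geodesic from the origin to $\Phi^nz$, followed by the geodesic to $x_{i+n}$. If $S$ is a cycle, or if $(i,t-1)$ is not a wall, then $z$ is constant. So $\pi$ is generically injective on $B_S$ in these cases.

In the remaining case, note that the galleries have coordinates $\xi$ at all walls before their folds, and these satisfy \eqref{eq:cell}. The point $x$ determines all the coordinates at indices not met by $S$. At the index $i+n$ it determines those below $p^nt-\delta_n$. Since $\delta_0\le1$, only $\xi_{i,t-1}$ is needed to recover $z$.

Let $S'$ be the string through $(i,t-1)$. It contains $(i+n,p^n(t-1))$ for $0\le n\le m$. If $S'$ is not free, then $\xi_{i,t-1}$ is constant. If $S'$ is free and has a further wall, that wall lies at an index not met by $S$, so $x$ determines $\xi_{i,t-1}$. The same holds if $\delta_n<p^n$ for some $n$. Thus $\pi$ is generically injective on $B_S$ whenever $S$ is essential.

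Suppose that $S$ is idle. Between times $t-1$ and $t+1$, the gallery $\gamma_i$ runs out and back along an edge $E$. Between times $p^n(t-1)$ and $p^n(t+1)$, the gallery $\gamma_{i+n}$ runs out and back along $\Phi^nE$. Replace $E$ by any other edge at $\gamma_i(t-1)$. This preserves the endpoints, and the relations \eqref{eq:tie} between consecutive indices of $S$.

If $S'$ is a path, then $o_{i-1}\le t-1$ and $o_{i+m}\le p^{m+1}(t-1)$, so the other relations are unaffected. If $S'$ is a cycle, then $t=1$, $m=f-1$ and $o_{i-1}\le1$. The remaining relation then holds because $\Phi^f$ acts trivially on the edges at $\gamma_i(0)$. So the general fibre of $\pi|_{B_S}$ has positive dimension.
\end{proof}

We now prove (iii). Suppose that $\qq=\rr^S$ as in the statement. By Lemma \ref{lem:divisor}, $\pi(B_S)$ is a closed subset of $\overline{X_\qq}$ of dimension $D(\qq)$. So $\overline{X_\qq}=\pi(B_S)\subsetneq\overline{X_\rr}$.

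Conversely, suppose that $\overline{X_\qq}$ is not a component. Among the profiles $\rr\ne\qq$ with $X_\qq\subset\overline{X_\rr}$, choose one with $\sum r_i$ minimal. Since $X_\rr$ is affine, its complement in $\overline{X_\rr}$ has pure codimension one. Take an irreducible component of this complement which contains $X_\qq$. It equals $\pi(B_S)$ for some $S$, and $S$ is essential by Lemma \ref{lem:divisor}. Then
\[
X_\qq\subset\pi(B_S)\subset\overline{X_{\rr^S}}.
\]
The sum of the heights is smaller for $\rr^S$ than for $\rr$, so minimality gives $\rr^S=\qq$. Hence $\overline{X_\qq}=\pi(B_S)$ and $D(\qq)=D(\rr)-1$. This completes the proof of Theorem \ref{thm:main}.

\section{The scheme structure for small ramification}\label{s:small}

This section proves Theorem \ref{thm:small}.

\subsection{The non-resonant case}

The first lemma holds for all $e$.

\begin{lem}\label{lem:lines}
Let $\ttt$ be non-scalar, and choose $s_i\in J_i$. Let $\Lambda_i\subset M_{i,A}$ be free lattices with the determinants prescribed by Lemma \ref{lem:max}, and let $C_i$ be the matrix of $v^{-n_i}\Phi$ in bases of them. Points of $\KV(A)$ with $\MM_i^{s_i}=\Lambda_i$ exist only if the $C_i$ are integral. They then correspond to the solutions of \eqref{eq:lines}.
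\end{lem}

\begin{proof}
The filtration is determined by the lines $\ell_i=\MM_i^{s_i'}/v\Lambda_i$. Condition \eqref{BK1} says that $\Phi\Lambda_i\subset\MM_{i+1}^{ps_i}$ and $\Phi\ell_i\subset\MM_{i+1}^{ps_i'}$, where $\ell_i$ is lifted by constants.

In case $(+)$ this means that $C_i$ is integral and $C_i\ell_i\subset v^{\kappa_i}(\ell_{i+1}+v\Lambda_{i+1})$. In case $(-)$ it means that the image of $C_i$ lies in $\ell_{i+1}+v\Lambda_{i+1}$ and $C_i\ell_i\subset v^{\kappa_i}\Lambda_{i+1}$.
\end{proof}

Assume from now on that $\epsilon\le1$ and $\KV\ne\emptyset$. By Lemma \ref{lem:max}, over any $A$, the inclusion of $\MM_i^t$ in $\NN_i^t\otimes A[[v]]$ has determinant $v^{c_i(t)}$ up to a unit. So $c_i(t)\ge0$. If $c_i(t)=0$, the two lattices are equal. If $c_i(t)=1$, then $\MM_i^t$ is the preimage of a line in $(\NN_i^t/v\NN_i^t)\otimes A$.

\begin{lem}\label{lem:res}
Suppose that for some $i$ the function $c_i$ does not vanish on $J_i$. Then $\epsilon=1$ and the pair is resonant. Moreover, for every $i$ and every $s\in J_i$, the valuation $w$ has an orthogonal basis with values $(s,s^+)$.
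\end{lem}

\begin{proof}
Take $s\in J_i$ and an orthogonal basis $(z,z')$ of $\NN_i^s$, with values $s\le a\le a'<s+1$. Then
\[
2s\le a+a'\le\deg\NN_i^s=s+s^++\epsilon-c_i(s).
\]
As $s^+<s+1$, this forces $c_i(s)=1$ and $a+a'\le s+s^+$. If $a'<s^+$, then $\NN_i^{s^+}=v\NN_i^s$, and so $c_i(s^+)=c_i(s)-1=0$, which is excluded. Therefore $a=s$, $a'=s^+$, $\epsilon=1$, and $w(z\wedge z')=w(z)+w(z')$.

This last equality persists under $\Phi$. By Cramer's rule, any basis satisfying it is orthogonal. This gives the required bases at all indices, and shows that all the $c_i(t)$ equal $1$.
\end{proof}

In the non-resonant case we can therefore choose $s_i$ with $c_i(s_i)=0$. Then $\MM_i^{s_i}$ is the constant lattice $\NN_i^{s_i}$ over the whole scheme $\KV$. This determines the filtration if $\ttt$ is scalar. Otherwise Lemma \ref{lem:lines} applies. This proves (i).

\subsection{The resonant case}

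If $\ttt$ is scalar, Lemma \ref{lem:res} shows that $\Phi\NN_i^{s_i}$ spans $\NN_{i+1}^{ps_i}$. Condition \eqref{BK1} then reads $\Phi\ell_i=\ell_{i+1}$, as claimed.

Let $\ttt$ be non-scalar, and let $t$ run through the disjoint union of the $J_i$. The $k$-linear operator $v^{-(p^{2f}-1)t}\Phi^{2f}$ preserves $\NN^t$. It is bijective on the line $\NN^t/\NN^{t^+}$ and topologically nilpotent on $\NN^{t^+}$. So it has a unique eigenline $kz_t$ in $\NN^t$ with non-zero eigenvalue. We have $w(z_t)=t$ and $\Phi z_t\in k^\times z_{pt}$.

The lattice $\MM^t$ is generated by $\NN^{t+1}$ and a vector $\lambda_tz_t+\mu_tz_{t^+}$, where $[\lambda_t:\mu_t]\in\PP^1(A)$. The inclusion $\MM^{t^+}\subset\MM^t$ means $\lambda_t\lambda_{t^+}=0$. Call $t$ \emph{short} if $p(t^+-t)<1$, and \emph{long} otherwise. Condition \eqref{BK1} becomes:
\begin{itemize}
\item for short $t$, the points $[\lambda_t:\mu_t]$ and $[\lambda_{pt}:\mu_{pt}]$ agree up to a fixed rescaling of the coordinates;
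\item for long $t$, we have $\lambda_t\mu_{pt}=0$.
\end{itemize}
Every orbit of multiplication by $p$ on $\bigsqcup J_i/\Z$ contains a long element, since each short step multiplies $t^+-t$ by $p$.

Let $A$ be local. If no $\lambda_t$ is a unit, then all $\mu_t$ are units. So $\lambda_t=0$ for long $t$, and hence for all $t$. If some $\lambda_t$ is a unit, then $\lambda$ is a unit and $\mu$ vanishes along the orbit of $t$. Moreover $\lambda$ vanishes at the successors of the elements of this orbit, which must therefore form a second orbit. Conversely, all these choices are solutions. There is one orbit for a cuspidal type and there are two for a principal series type. This proves (ii).

\subsection{Reducedness}

It remains to consider subschemes of $(\PP^1)^f$ given by relations between consecutive coordinates. In case $(-)$, the equations \eqref{eq:lines} define a product of two linear subspaces of $\PP^1$. The same is true in case $(+)$ if $C_i\not\equiv0\bmod v^{\kappa_i}$, because $\ell_i$ is then confined to at most one reduced point. Otherwise there is one equation $\ell_{i+1}\wedge G_i\ell_i=0$, where $G_i$ is the coefficient of $v^{\kappa_i}$ in $C_i$. According to the rank of $G_i$, this equation is void, is a product of two linear forms, or defines the graph of an isomorphism.

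Use the graphs to eliminate coordinates. If at most one relation is not a graph, we are left with a subscheme of $\PP^1$ defined by linear forms or by one quadratic form. It is reduced or a double point.

Otherwise we are left with a cycle of at least two factors. Each relation singles out at most one point on each of its two factors, so each factor carries at most two such points. Put them among $0$ and $\infty$. The equations become square-free monomials, and they define a reduced union of products of projective lines. This completes the proof of Theorem \ref{thm:small}.

\section{Large ramification}\label{s:large}

\subsection{Optimality of the bound}

\begin{prop}\label{prop:sharp}
Suppose that $e\ge p$.
\begin{enumerate}
\item[(i)] For some $\rb$ and some non-scalar $\ttt$, the variety $\KV_{\rm red}$ embeds in no power of $\PP^1$.
\item[(ii)] For some $\rb$ and $\ttt$, the scheme $\KV$ is non-reduced and has more than one point.
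\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $M_i=K^2$ and $\Phi=\varphi$. Write $e=p-1+\kappa+2m$ with $\kappa\in\{1,2\}$ and $m\ge0$. Define $s,s'$ by
\[
ps=s'-m-\kappa,\qquad ps'=s-m.
\]
Then $s'-s=\kappa/(p+1)$ lies in $(0,1)$, and $s+s'+\epsilon=1$. Taking this pair at every index defines a non-scalar type, in case $(-)$.

Let $\Lambda$ be the preimage in $A[[v]]^2$ of a line in $A^2$, and take all $\Lambda_i=\Lambda$. Locally we have $C_i=v^{m+\kappa}\operatorname{diag}(1,v^{p-1})$, so the equations \eqref{eq:lines} are void. Thus $\KV$ contains the ruled surface of pairs $(\Lambda,\ell)$ with $\ell\subset\Lambda/v\Lambda$. The section $\ell=vA[[v]]^2/v\Lambda$ has normal bundle $\mathcal Hom(\mathcal O(1),\mathcal O(-1))=\mathcal O(-2)$, so this is the second Hirzebruch surface. Every morphism from it to $\PP^1$ factors through the ruling, which proves (i).

(ii) Take $M_i=K^2$ and $\Phi=\varphi$, except at one index, where we compose with a constant unipotent matrix different from $1$. This is the module of an unramified $\rb(-1)$. Take $\{s_i,s_i'\}=\{0,-\epsilon\}$. If $\ell\subset A^2$ is a line stable under the unipotent matrix, then $\ell$ and $v^\epsilon A^2$ span a Breuil--Kisin lattice. The scheme of such lines is a double point, so we obtain a double point inside $\KV$.

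Its support is isolated. To see this, let $P$ be the standard vertex, which is fixed by $\Phi$. By \eqref{eq:tree} we have $d(P,x_i)\le\epsilon$ on $\KV$, so the locus where equality holds for all $i$ is open. On this locus $x_{i+1}$ lies on the segment $[P,\Phi x_i]$. Hence the first edge $E$ of $[P,x_0]$ corresponds to the unique stable line, and $x_0\in\Phi^{nf}E$ for large $n$. The same holds at each index, so the locus is one point.

Therefore $\KV$ is non-reduced. The point at distance $|\epsilon-2|<\epsilon$ from $P$ on the same ray, taken at every index, is a second point of $\KV$.
\end{proof}

\subsection{Generically non-reduced components}

Suppose that $\rb$ is semisimple, so that $b_i=0$. For a profile $\rr$ put
\[
l_i=r_{i+1}-o_i=\tfrac12(e-pr_i+r_{i+1}).
\]
Since $r_{i+1}\le\epsilon\le e$, we have $e-l_i\ge o_i$.

\begin{lem}\label{lem:tangent}
Suppose that $o_0>p$ and $l_0\ge p$. Suppose also that either $o_{-1}>1$ and $l_{-1}\ge1$, or $o_{-1}\le-1$. In the split case, suppose that all $o_i$ are positive. If $\overline{X_\rr}$ is an irreducible component, then $\KV$ is non-reduced at its generic point.
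\end{lem}

\begin{proof}
At each point $(\xi_i)$ of $X_\rr$ we construct a tangent vector to $\KV$ which is not tangent to $X_\rr$. This suffices, because a dense open subset of $X_\rr$ is open in $\KV_{\rm red}$.

Let $A=k[\nu]/(\nu^2)$. Put $h_0=1+\nu v^{-1}$, and $h_i=1$ for $i\ne0$. Write $\varphi(h_i)h_{i+1}=1+\nu\theta_i$. Define series $\zeta_i$ by
\[
\zeta_{i+1}=\alpha_i\varphi(\zeta_i)-\theta_i\big(\xi_{i+1}-\alpha_i\varphi(\xi_i)\big)\ \text{ if }o_i>0,\qquad\zeta_{i+1}=0\ \text{ otherwise}.
\]
The inhomogeneous terms have positive valuation by hypothesis. Since $\varphi$ is contracting on such series, there is a solution with $\val\zeta_i>0$.

In \eqref{eq:basis}, replace $\xi_i$ by $\xi_i+\nu\zeta_i$, and multiply the two vectors by $h_i$ and $h_i^{-1}$. This preserves \eqref{BK2}. If $o_i>0$, the matrix of $\Phi$ in the new bases is, up to constant factors in the columns,
\[
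\begin{pmatrix}
v^{l_i}\varphi(h_i)/h_{i+1}&0\\
v^{-o_i}\big(\alpha_i\varphi(\xi_i)-\xi_{i+1}\big)&v^{e-l_i}h_{i+1}/\varphi(h_i)
\end{pmatrix}.
\]
It is integral by the hypotheses.

If $o_i\le0$, then $\rb$ is irreducible and $i\ne0$. Let $N_i$ be the lattice spanned by $Y_i$ and $Y_i'$, so that $\Phi N_i\subset N_{i+1}$. The new lattice at $i$ lies in $v^{(\epsilon-r_i)/2}N_i$. The new lattice at $i+1$ contains $v^{(\epsilon+r_{i+1})/2}N_{i+1}$, or $v$ times this if $i=-1$. Since
\[
\tfrac p2(\epsilon-r_i)-\tfrac12(\epsilon+r_{i+1})=-o_i,
\]
stability under $\Phi$ follows.

We have obtained a point of $\KV(A)$. On $X_\rr$, the $Y_0$-coordinate of each vector of the lattice is divisible by $v^{(\epsilon-r_0)/2}$. This is a closed condition, and our point violates it.
\end{proof}

\begin{lem}\label{lem:persist}
If $X_\qq\subset\overline{X_\rr}$, then $o_i(\rr)\ge o_i(\qq)$ for all $i$. If moreover $o_i(\qq)>0$ and $l_i(\qq)\ge2$, then $l_i(\rr)>l_i(\qq)-2$.
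\end{lem}

\begin{proof}
The description by galleries gives $r_i\ge q_i$, and hence the first assertion. By \eqref{eq:tie}, on $\overline{X_\rr}$ the point $x_{i+1}$ lies within distance $l_i(\rr)$ of the subtree $\Phi\TT_i$.

One of the two walls $(i+1,t)$ of $\qq$ with $o_i(\qq)\le t<o_i(\qq)+2$ has $t\notin pW_i$. At a general point of $X_\qq$ its coordinate is non-zero. The geodesic from the origin to $x_{i+1}$ has then left $\Phi\TT_i$ just after time $t$. So $d(x_{i+1},\Phi\TT_i)\ge q_{i+1}-t>l_i(\qq)-2$.
\end{proof}

\begin{thm}\label{thm:nonred}
Suppose that $e\ge5(p+1)^2$, and that $\rb$ is split, or irreducible with $f\ge2$. For every tame type compatible with $\det\rb$, the scheme $\KV$ has a generically non-reduced irreducible component.
\end{thm}

\begin{proof}
Put $c=e/(p+1)\ge5p+5$. The permitted heights are periodic modulo $2$, so on each side every half-open interval of length $2$ of positive numbers contains one.

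\emph{Split case.} Choose all $q_i\in(c+2,c+4]$. This is a profile with $o_i>p$ and $l_i\ge p+2$ for all $i$. By Lemma \ref{lem:persist}, any component $\overline{X_\rr}$ containing $X_\qq$ satisfies the hypotheses of Lemma \ref{lem:tangent}.

\emph{Irreducible case, $f\ge3$.} Take sides with $j_0=j_{-1}+1$ and $j_1=j_0+1$. Choose
\[
q_{-1}\in(c,c+2],\qquad q_0\in(c+4,c+6],\qquad q_1\in(c-3,c-1],
\]
and all other $q_i$ in $(0,2]$. Then $o_{-1}>2$, $o_0>p$ and $l_{-1},l_0\ge p+2$, while the other overlaps are $\le0$. So $\qq$ is a profile, and we conclude as before.

\emph{Irreducible case, $f=2$.} Choose $j_0$ so that the first vertex on the opposite side is at distance at least $1/2$ from the origin, and put $j_1=j_0+1$. Write $q_i=\epsilon+2(\sigma_i-a_i)$ with $\sigma_i\in J_i$. Fix $\sigma_0,\sigma_1$ modulo $\Z$ so that $\{p\sigma_0,\sigma_1\}$ is the pair defining $\ttt$ at the index $1$. Then
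\[
o_0\equiv\epsilon+p\sigma_0+\sigma_1-2a_1\equiv a_1'-a_1\pmod\Z,
\]
so $o_0\in W_1$.

There are two choices of $q_0$ in $(c+4,c+8]$. For each there is one $q_1$ with $o_1\in(-p,0]$. The two values of $o_1$ differ by $1$ modulo $p$, so we can arrange that $-p<o_1\le-1$. From $q_1>c-2-(q_0-c)/p$ we get $o_0>p$ and $l_0\ge p+2$. By Lemma \ref{lem:tangent}, it remains to show that $\overline{X_\qq}$ is a component.

If it is not, write $\qq=\rr^S$ as in Theorem \ref{thm:main}(iii), and put $r_i=q_i+2d_i$. Lemma \ref{lem:persist} gives $o_0(\rr)>p$ and $l_0(\rr)>p$. The sides of $\rr$ match from $0$ to $1$, so they do not match from $1$ to $0$. Hence $pd_1+d_0\le-o_1(\qq)<p$, and $d_1<1$.

Suppose that $S=\{(0,t),(1,pt)\}$. As $r_1-pt>l_0(\rr)>1$, the inequality $d_1<1$ forces $p\beta_0<1$. So $t<1/p$, and the fold changes the side at $0$. This contradicts the choice of $j_0$.

Hence $S$ is a single wall $(i,t)$. We have $t>1$ because $o_0(\rr)>p$. Compared with $\qq$, the profile $\rr$ has one more wall if $d_i<1$, and two more if $d_i=1$; the latter requires $i=0$. Since $o_0(\qq)\in W_1$, it has $\lceil pd_0+d_1\rceil$ more tied walls. Thus $D(\rr)\le D(\qq)$, a contradiction.
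\end{proof}

\end{document}
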